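\documentclass[12pt,a4paper]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{thmm}{Theorem (McMullen)}
\newtheorem*{cor}{Corollary}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\P{\mathcal{P}}
\def\B{\mathcal{B}}
\def\eps{\varepsilon}
\def\re{\operatorname{Re}}
\def\dist{\operatorname{dist}}
\begin{document}
\title[Generally convergent root finding]{Generally convergent root finding\\ by transcendental iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
McMullen proved that for $d\geq 4$ no rational iteration finds a root of the generic polynomial of degree $d$ from a generic starting point, even if the roots are known to lie in the unit disk. We show that this theorem fails for transcendental maps. For every $d$ there is a meromorphic function $T(p,z)$ of the coefficients of $p$ and of $z$ such that, whenever $p$ has simple roots in the unit disk, the roots are superattracting fixed points of $T(p,\cdot)$ and their basins are dense in the plane. We also show that if, as in this example, the basins contain no singular values except the roots, then the exceptional set has positive area and some restriction on the polynomials is necessary.
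\end{abstract}
\maketitle

\section{Introduction and results}

Newton's method approximates the zeros of an entire function $f$ by the orbits of
$$N_f(z)=z-\frac{f(z)}{f'(z)};$$
we refer to~\cite{Ber93,Mil} for the basic facts about iteration. The starting points whose orbits converge to a given zero form its \emph{basin}. The method fails on an open set when the Fatou set of $N_f$ has components outside the basins. For cubic polynomials these can come from attracting cycles. For transcendental $f$ there may also be invariant domains where the iterates tend to $\infty$, the virtual immediate basins of~\cite{BufRuc,RucSch}. Bergweiler~\cite{Ber07} showed that such domains can be excluded by placing sufficiently many poles in their way. We shall use poles to remove all unwanted Fatou components of a root finding method, simultaneously for all normalized polynomials of a given degree.

Fix $d\geq 2$ and identify the monic polynomials of degree $d$ with $\C^d$. An \emph{algorithm} on a domain $\Lambda\subset\C^d$ is a meromorphic function $T$ on $\Lambda\times\C$. We write $T_p=T(p,\cdot)$. The algorithm is \emph{rational} if $T$ is a rational function of $z$ and the coefficients of~$p$. It is \emph{generally convergent} on $\Lambda$ if the iterates $T_p^n(z)$ tend to a root of $p$ for all $(p,z)$ in an open dense subset of $\Lambda\times\C$. Let $\P$ be the set of polynomials with all roots in the unit disk $\D$, and let $\P^*$ consist of those in $\P$ with simple roots. Every polynomial can be brought into $\P$ by scaling.

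Smale~\cite{Sma} asked whether generally convergent algorithms exist. McMullen~\cite{McM87} found a rational one for $d=3$ and proved that there is none on $\C^d$ for $d\geq4$. In~\cite{McM88} he traced the obstruction to the braiding of the roots and showed that it is already present near~$z^d$. In particular, the following holds.

\begin{thmm}
For $d\geq 4$ no rational algorithm is generally convergent on~$\P$.
\end{thmm}

Towers of rational algorithms solve the quintic, but not the sextic~\cite{DoyMcM}. The methods of Weierstrass and of Ehrlich and Aberth, which work in several variables, are not generally convergent either~\cite{GSS,RSS}. Shub and Smale~\cite{ShuSma} obtained general convergence in every degree by allowing complex conjugation, and thus by leaving holomorphic dynamics.

Since the braiding obstruction is topological, one might expect it to rule out all algorithms in the above sense. We show that it does not. We say that $T$ has \emph{property} (P) at $p$ if
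\begin{itemize}
\item $T_p$ is a transcendental meromorphic function;
\item for each root $r$ of $p$, the function $T$ is holomorphic near $(p,r)$, and $r$ is a fixed point of $T_p$ of local degree two;
\item no root is an asymptotic value of $T_p$, and the basins of the roots contain no singular values of $T_p$ other than the roots.
\end{itemize}

\begin{thm}\label{th1}
For every $d\geq2$ there is an algorithm $T$ on $\P$ such that, for every $p\in\P^*$, property {\rm (P)} holds and the union of the basins of the roots of $p$ is dense in~$\C$.
\end{thm}

So the Fatou set of $T_p$ consists of these basins only, and convergence is quadratic, as for Newton's method.

\begin{cor}
In every degree there is an algorithm which is generally convergent on~$\P$.
\end{cor}

Theorem~\ref{th1} has two limitations. It concerns normalized polynomials, and it gives convergence on an open dense set but not on a set of full measure, which is what Smale's own, stronger, definition requires. Neither limitation can be removed as long as (P) holds.

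\begin{thm}\label{th2}
Let $d\geq4$, let $\Lambda$ be a domain consisting of polynomials with simple roots, and let $T$ be an algorithm on $\Lambda$ which has property {\rm (P)} at every $p\in\Lambda$. Then, for every $p\in\Lambda$, the complement of the basins of the roots has positive area. Moreover, $\Lambda$ is not the set of all polynomials with simple roots.
\end{thm}

The algorithm of Theorem~\ref{th1} has the form
$$T_p=R_{0,p}\circ\varphi_{1,p}\circ\varphi_{2,p}\circ\cdots .$$
The first factor is explicit. Let $\Delta$ be the resultant of $p$ and $p'$. There is a polynomial $q$ of degree less than $d$, whose coefficients are polynomials in those of $p$, such that $qp'\equiv\Delta$ modulo~$p$. For a small constant $\eps_0>0$ we put
\begin{equation}\label{defR0}
R_{0,p}(z)=z+4-\frac{4}{G(z)},\qquad
G=1-\frac{pq}{4\Delta}+\frac{p^2}{\eps_0^2\Delta^4}.
\end{equation}
Away from the roots this map is almost a translation. It has one unwanted attractor, the parabolic point $\infty$, which absorbs all critical points other than the roots. Families with such an additional attractor escape the obstruction in~\cite{McM88}. Each further factor has the form
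\begin{equation}\label{defphi}
\varphi_p(z)=z+\eps\,\frac{Q(p,z)^2}{B(z)}
\end{equation}
and puts new poles into the basin of~$\infty$. As $p$ varies, the critical orbits run through these poles, which would normally create attracting cycles. We prevent this by letting $Q$ vanish on the critical orbits, so that a pole disappears exactly when a critical orbit meets it.

The proof of Theorem~\ref{th2} combines the area theorem with the subharmonicity of sums of areas in holomorphic families. The latter idea is familiar from the work of Astala~\cite{Ast} and of Eremenko and Hamilton~\cite{EreHam} on area distortion.

\section{Proofs of Theorems~\ref{th1} and~\ref{th2}}

We write $D(a,t)$ for the open disk with center $a$ and radius~$t$. By a root we always mean a root of~$p$.

A \emph{multisection} $X$ assigns to each $p\in\P^*$ the zero set $X(p)$ of a monic polynomial in $z$ whose coefficients are bounded holomorphic functions on~$\P^*$. By Riemann's theorem these coefficients extend holomorphically to~$\P$. The sets $X(p)$ are uniformly bounded, and a finite union of multisections is a multisection. If $g$ is holomorphic near the graph of $X$ and bounded on this graph, then $p\mapsto g(p,X(p))$ is a multisection, since the power sums of its points are holomorphic by the residue theorem.

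An algorithm $R$ on $\P$ which is rational in $z$ is called \emph{admissible} if there are a constant $C\geq2$ and multisections $X$ and $Z$ such that the following conditions hold for all $p\in\P^*$.
\begin{itemize}
\item[(A1)] There is a finite set $E(p)\subset D(0,C)$, containing no root, such that $R$ is holomorphic near $(p,z)$ for $z\notin E(p)$. For $|z|\geq C$ we have $|R_p(z)-z-4|\leq C/|z|^2$.
\item[(A2)] Each root is a fixed point of $R_p$ of local degree two.
\item[(A3)] The set $X(p)$ contains the roots, $Z(p)\subset\{\re z>C\}$, and $X(p)\cup Z(p)$ contains all finite critical values of~$R_p$. The orbit of each point of $X(p)$ which is not a root stays in $X(p)$ until it reaches $Z(p)$.
\end{itemize}
By (A1), the point $\infty$ is a parabolic fixed point of $R_p$, and its basin consists of the points whose orbits enter $\{\re z>C\}$. Every critical value is a root, equals $\infty$, or lies in this basin. By Sullivan's theorem and the classification of periodic Fatou components~\cite{Mil}, the Fatou set of $R_p$ is the union of the basins of the roots and the basin of~$\infty$. The Julia set is nowhere dense, contains all poles, and is the boundary of the basin of each root.

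\begin{lemma}\label{le1}
For small $\eps_0$ the algorithm $R_0$ given by~\eqref{defR0} is admissible.
\end{lemma}

\begin{proof}
All implied constants depend only on~$d$. At a root we have $G=1$ and $G'=-\frac14$. Since $R_{0,p}'=(G^2+4G')/G^2$, the roots are critical fixed points. With $w=p/(\eps_0\Delta^2)$ we have
$$G=1-\tfrac14\eps_0\Delta q\,w+w^2.$$
For $|z|\geq\frac54$ we have $|p(z)|\geq(|z|/5)^d$, while $\Delta=O(1)$ and $q(z)=O(|z|^{d-1})$. For small $\eps_0$ this gives $|G|\geq\frac12|w|^2$ and
$$R_{0,p}(z)-z-4=O\left(\eps_0^2|z|^{-2d}\right)\quad\text{for }|z|\geq\tfrac54 .$$
Thus (A1) holds with $C=2$, and by Cauchy's estimate all zeros of $G^2+4G'$ lie in $D(0,\frac32)$.

Let $r$ be a root and put $\sigma=\eps_0\Delta^2/p'(r)$. Up to sign, $\Delta$ is the product of all differences of roots. Hence $\Delta/p'(r)$ and $\Delta/(r-r')$, for roots $r'\neq r$, are bounded. It follows that $\sigma$ and $\sigma/(r-r')$ are $O(\eps_0)$. For $z=r+\sigma\zeta$ with $|\zeta|\leq2^{d+2}$ we obtain $w=\zeta+O(\eps_0)$ and $G=1+\zeta^2+O(\eps_0)$. Therefore
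$$\sigma\left(G^2+4G'\right)=\sigma G^2+4\frac{dG}{d\zeta}=8\zeta+O(\eps_0)\quad\text{for }|\zeta|\leq2^{d+1}.$$
By Rouch\'e's theorem, $r$ is the only zero of $G^2+4G'$ in $D(r,2^{d+1}|\sigma|)$, and it is simple. This proves (A2).

Now let $c$ be a zero of $G^2+4G'$ with $|G(c)|<8$. We may assume that $|\eps_0\Delta q|\leq1$ in $D(0,2)$, so that $|w(c)|<4$. If $r$ is a root nearest to $c$, then $|p(c)|\geq2^{1-d}|p'(r)|\,|c-r|$. Hence $|c-r|<2^{d+1}|\sigma|$ and thus $c=r$. So the zeros $c$ of the polynomial $(G^2+4G')/p$ satisfy $|G(c)|\geq8$, and consequently $R_{0,p}(c)\in D(4,2)$. They form a multisection. Let $Z$ be its image under $R_0$, and let $X(p)$ be the set of roots. Then (A3) holds.
\end{proof}

\begin{lemma}\label{le2}
Let $R$ be admissible, let $V$ be an open disk and let $p_0\in\P^*$. Suppose that $V$ meets the basin of a root for~$R_{p_0}$. Then there are a neighborhood $O$ of $p_0$ and $\theta,\rho>0$ with the following property. Let $p\in O$ and let $F$ be meromorphic in~$\C$. Suppose that $F=R_p\circ\Psi$ in $\{\re z<\rho\}$, where $\Psi$ is holomorphic, fixes the roots and satisfies $|\Psi(z)-z|\leq\theta$. Then $V$ meets the basin of a root for~$F$.
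\end{lemma}

\begin{proof}
Only countably many $R_{p_0}$-orbits meet $E(p_0)$. So there is $z_0\in V$ whose orbit avoids $E(p_0)$ and converges to a root~$r_0$. Choose $t>0$ such that $R$ is holomorphic near $\{p_0\}\times\overline{D}(r_0,4t)$ and $|R_{p_0}'|\leq\frac14$ on this disk. If $O$ and $\theta$ are small and $\rho$ is large, then $p$ has a root $r\in D(r_0,t)$, we have $|F'|\leq\frac12$ in $D(r_0,3t)$, and the $F$-orbit of $z_0$ enters $D(r_0,t)$. Since $F(r)=r$, this orbit converges to~$r$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{le3}
Let $R$ be admissible, with data $C,X,Z$. Let $K\subset\P^*$ be compact, let $V$ be an open disk and let $\theta,\rho>0$. Then there is a function $\varphi$ of the form~\eqref{defphi} such that $\widetilde R_p=R_p\circ\varphi_p$ defines an admissible algorithm, with data $\widetilde C,\widetilde X,\widetilde Z$, and such that for all $p\in\P^*$:
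\begin{itemize}
\item[(i)] $\varphi$ is holomorphic in $\P\times\{\re z<\rho\}$ and satisfies $|\varphi_p(z)-z|\leq\theta$ there, and $\varphi_p$ has a pole in $\C$;
\item[(ii)] $\varphi_p$ fixes each point of $X(p)\cup Z(p)$, and this set is contained in~$\widetilde X(p)$;
\item[(iii)] each finite critical value of $\widetilde R_p$ is a critical value of $R_p$ or has real part greater than $\rho$;
\item[(iv)] if $p\in K$, then $V$ meets the basin of a root for~$\widetilde R_p$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Choice of the poles.} Let $p_0\in K$. If $V$ meets the basin of a root for $R_{p_0}$, then Lemma~\ref{le2} yields a neighborhood of $p_0$, which we say is of the first kind.

Otherwise $V$ contains a point $z_0$ in the basin of $\infty$ whose orbit avoids $E(p_0)$. Then there are a compact neighborhood $O$ of $p_0$ and a closed disk $V_0\subset V$ around $z_0$ such that, for $(p,z)\in O\times V_0$, the function $R$ is holomorphic along the orbit of $z$, and this orbit enters $\{\re z>C\}$ after a bounded number of steps. By (A1), the functions $R_p^n(z)-4n$ converge uniformly on $O\times V_0$. The limit is not constant in $z$, because $\lim_n(R_p^n(z)-4n)=z+O(1/\re z)$ for $\re z>C$. After shrinking $O$, Rouch\'e's theorem gives a disk $D_0$ of radius less than $1$ such that
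\begin{equation}\label{cover}
D_0+4n\subset R_p^n(V_0)\quad\text{for all $p\in O$ and all large $n$.}
\end{equation}
We say that $O$ is of the second kind.

Cover $K$ by finitely many neighborhoods of these two kinds. We decrease $\theta$ and increase $\rho$ so that they serve in Lemma~\ref{le2} for all those of the first kind. Then (iv) follows from (i) and (ii) for $p$ in these neighborhoods.

Let $\nu$ be the degree of the polynomial defining~$Z$. Choose $\nu+1$ points in each of the finitely many disks $D_0$, in such a way that all chosen points have different imaginary parts. Take $\eta\in(0,\frac1{10})$ and $L>0$ such that these imaginary parts differ by at least $10\eta$ and the real parts lie in $[-L,L]$. Fix $n$ so large that~\eqref{cover} holds for all the disks, that $4n-L-2>\max\{\rho,2C\}$, that the half-plane
$$H=\{\re z>4n-L-1\}$$
is disjoint from all the sets $X(p)$, and that
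\begin{equation}\label{tail}
\sum_{j=0}^\infty\frac{4C+1}{(4n-L-1+3j)^2}<\eta .
\end{equation}
Choose $J\geq1$ such that $R_p^J(Z(p))\subset\{\re z>4n+L+1\}$ for all $p$, and put
$$Y(p)=X(p)\cup\bigcup_{j=0}^{J-1}R_p^j(Z(p)).$$
This is a multisection. Let $Q(p,z)$ be a polynomial defining it.

Translate the chosen points by $4n$ and add further points on the line $\re z=4n$. In this way we obtain a set $\B\subset H$ of $m\geq2\deg Q+2$ points whose imaginary parts differ by at least $10\eta$. Put $B(z)=\prod_{b\in\B}(z-b)$ and define $\varphi$ by~\eqref{defphi}. The coefficients of $Q$ are bounded, so for small $\eps>0$ and all $p\in\P$ we have
\begin{equation}\label{small}
|\varphi_p(z)-z|<\min\left\{\eta,\theta,|z|^{-2}\right\}\quad\text{if }\dist(z,\B)\geq\eta .
\end{equation}
Since $m>\deg Q$, this gives~(i). The zeros of $Q^2$ are multiple and those of $B$ are simple. Hence $\varphi_p$ fixes every point of $Y(p)$, even one which happens to lie in~$\B$. Thus
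\begin{equation}\label{agree}
\widetilde R_p=R_p\quad\text{on }Y(p).
\end{equation}

Let $H'=\{z\in H:\dist(z,\B)>\eta\}$. By (A1) and~\eqref{small}, the function $\widetilde R$ is holomorphic in $\P^*\times H'$ and satisfies $|\widetilde R_p(z)-z-4|\leq(4C+1)/|z|^2$ there. Together with~\eqref{tail} this shows that
\begin{equation}\label{drift}
|z_j-z_0-4j|<\eta
\end{equation}
whenever $z_0,\dots,z_j$ is a piece of an $R_p$-orbit with $z_0\in H$, or a piece of an $\widetilde R_p$-orbit with $z_0,\dots,z_{j-1}\in H'$.

\emph{Admissibility.} Condition (A1) holds for $\widetilde R$ with $\widetilde E(p)=\B\cup\varphi_p^{-1}(E(p))$ and a sufficiently large~$\widetilde C$. Condition (A2) holds because $\varphi_p(r)=r$ and $\varphi_p'(r)=1$ for each root~$r$.

To locate the critical values of $\varphi_p$, consider the monic polynomial
$$F_w(z)=(z-w)B(z)+\eps Q(p,z)^2$$
of degree $m+1$. Its discriminant is a polynomial in $w$. As $w\to\infty$, one zero of $F_w$ is $w+o(1)$ and the others tend to the points of~$\B$. So this polynomial has degree $2m$, and its leading coefficient is the discriminant of $B$, a nonzero constant. Its zeros therefore form a multisection $W$, and $W(p)$ contains all finite critical values of~$\varphi_p$. If $\dist(w,\B)>2\eta$, then by~\eqref{small} and Rouch\'e's theorem $F_w$ has exactly one zero in each of the $m$ disks $D(b,\eta)$, so that all its zeros are simple. Thus every point of $W(p)$ is within distance $2\eta$ of~$\B$.

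The finite critical values of $\widetilde R_p$ are critical values of $R_p$ or lie in $R_p(W(p))$. This proves~(iii). Now consider the multisection
$$W'(p)=R_p(W(p))\cup R_p^J(Z(p)).$$
The $\widetilde R_p$-orbits of its points remain in~$H'$. This is clear for the points of $R_p^J(Z(p))$, which lie to the right of~$\B$. A point of $R_p(W(p))$ is within $3\eta$ of $b+4$ for some $b\in\B$. By~\eqref{drift} and induction, its $j$-th iterate is within $4\eta$ of $b+4(j+1)$, and so it has distance at least $6\eta$ from~$\B$.

Hence the sets $\widetilde R_p^j(W'(p))$ form multisections. For a large $I\geq1$ the set $\widetilde Z(p)=\widetilde R_p^I(W'(p))$ lies in $\{\re z>\widetilde C\}$ for all~$p$. Put
$$\widetilde X(p)=Y(p)\cup\bigcup_{j=0}^{I-1}\widetilde R_p^j(W'(p)).$$
By~\eqref{agree}, the $\widetilde R_p$-orbit of a point of $Y(p)$ which is not a root stays in $Y(p)$ until it reaches $R_p^J(Z(p))$. This proves (A3) and~(ii).

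\emph{Proof of {\rm (iv)}.} It remains to treat a neighborhood $O$ of the second kind. Let $p\in O$, and consider the $\nu+1$ points of $\B$ which were chosen in $D_0+4n$. None of them lies in $X(p)$. The orbit of a point of $Z(p)$ contains at most one of them, since the real part increases by more than $3$ in each step. So one of them, say $b$, satisfies $Q(p,b)\neq0$.

By~\eqref{cover} there is $z^*\in V_0$ with $R_p^n(z^*)=b$. For $0\leq j<n$ the point $R_p^j(z^*)$ either lies outside $H$ or, by~\eqref{drift}, is within $\eta$ of $b-4(n-j)$. In neither case does it belong to~$\B$. Hence $\widetilde R_{p'}^n(z)$ is a holomorphic function of $(\eps,p',z)$ near $(0,p,z^*)$, and it equals $R_{p'}^n(z)$ for $\eps=0$. By Hurwitz's theorem, $\widetilde R_{p'}^n$ takes the value $b$ in $V$ if $\eps>0$ is small and $p'$ is close to~$p$. For such $p'$ we also have $Q(p',b)\neq0$, so that $b$ is a pole of~$\widetilde R_{p'}$. Thus $V$ meets the Julia set of $\widetilde R_{p'}$, and hence the basin of each root. As $O$ is compact, this holds for all $p'\in O$ once $\eps$ is small enough.
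\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1} and the Corollary]
Let $(K_k,V_k)_{k\geq1}$ enumerate the pairs consisting of a set from a fixed compact exhaustion of $\P^*$ and a disk with rational center and radius. We start with $R_0$ from Lemma~\ref{le1} and with $\theta_0=\frac12$ and $\rho_0=3$.

Suppose that $R_{k-1}$, $\theta_{k-1}$ and $\rho_{k-1}$ are defined. Lemma~\ref{le3}, applied with $K_k$, $V_k$, $\frac12\theta_{k-1}$ and $\rho_{k-1}+2$, yields a function $\varphi_k$ and an admissible algorithm
$$R_{k,p}=R_{k-1,p}\circ\varphi_{k,p}$$
with data $C_k,X_k,Z_k$. By~(iv) and compactness we can choose
$$\theta_k\leq\tfrac12\theta_{k-1}\quad\text{and}\quad\rho_k\geq\max\{\rho_{k-1}+1,\,C_k+3\}$$
such that the conclusion of Lemma~\ref{le2} holds for $R_k$, $V_k$, $\theta_k$, $\rho_k$ and all $p\in K_k$.

For $j>k$ both $|\varphi_{j,p}(z)-z|$ and $|\varphi_{j,p}'(z)-1|$ are at most $\frac12\theta_{j-1}$ in $\{\re z<\rho_k+1\}$, and $\sum_{j>k}\frac12\theta_{j-1}\leq\theta_k$. Hence
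$$\Psi_{k,p}=\lim_{j\to\infty}\varphi_{k+1,p}\circ\dots\circ\varphi_{j,p}$$
exists uniformly on $\P\times\{\re z<\rho_k\}$. The limit is holomorphic, fixes the roots, and satisfies $|\Psi_{k,p}(z)-z|\leq\theta_k$. The formulas
$$T_p=R_{k,p}\circ\Psi_{k,p}\quad\text{in }\{\re z<\rho_k\}$$
are consistent and define a meromorphic function $T$ on $\P\times\C$. Fix $p\in\P^*$. Then $R_{k,p}\to T_p$ locally uniformly in the spherical metric. By the choice of $\theta_k$ and $\rho_k$, every rational disk meets the basin of a root for~$T_p$. So the union of the basins is dense.

We now verify~(P). The function $T$ is holomorphic near $(p,r)$ for each root $r$, and its local degree there is two since $\Psi_{0,p}'(r)=1$. The map $\varphi_{k,p}$ has a pole $b$ with $\re b>\rho_{k-1}$. This is a pole of $R_{k,p}$, so $|b|<C_k$ and $\Psi_{k,p}$ takes the value $b$ in $D(b,1)$. Hence $C_k\to\infty$ and $T_p$ has infinitely many poles. On the circles $|z|=C_k+1$ we have $|T_p(z)-z-4|\leq1$. So $T_p$ has no finite asymptotic value.

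By~(iii), the finite critical values of all the maps $R_{k,p}$ together form a closed discrete subset $\Sigma$ of~$\C$. By Hurwitz's theorem, $\Sigma$ contains the finite critical values of~$T_p$. Let $v\in\Sigma$ be different from the roots. By~(ii) we have $v\in X_k(p)$ for all large $k$, and $T_p=R_{k,p}$ on $X_k(p)$. By (A3), the $T_p$-orbit of $v$ therefore meets $\{\re z>C_k\}$ for all large~$k$. So $v$ is not in the basin of a root, and (P) follows.

Finally, the points $z$ such that $T$ is not holomorphic near $(p,z)$ form a discrete set, and only countably many orbits meet this set. If $z$ lies in a basin and its orbit avoids this set, then convergence to a root persists in a neighborhood of $(p,z)$. Since $\P^*$ is dense in $\P$, the algorithm is generally convergent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
We work near a given $p_0\in\Lambda$, where the roots $r_1(p),\dots,r_d(p)$ are holomorphic functions. By a \emph{component} we mean a component of the basin of a root. Let $U_i$ be the component containing~$r_i$.

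\emph{The components.} Let $\psi_i$ be the inverse B\"ottcher map at $r_i$, so that $\psi_i(0)=r_i$ and $T_p(\psi_i(w))=\psi_i(w^2)$. Its Taylor coefficients are holomorphic in~$p$. Suppose that $\psi_i$ is univalent in $D(0,t)$. The image contains no singular value except $r_i$, so the functional equation extends $\psi_i$ univalently to $D(0,\sqrt t)$. Hence $\psi_i$ extends to a conformal map from $\D$ onto~$U_i$.

If $H$ is a component with $T_p^j(H)\subset U_i$, then by (P) the map $T_p^j\colon H\to U_i$ is a finite covering, branched at most over~$r_i$. So there are $m\geq1$ and a conformal map $\psi_H\colon\D\to H$, unique up to rotation of $\D$ by an $m$-th root of unity, with
\begin{equation}\label{hole}
T_p^j(\psi_H(w))=\psi_i(w^m).
\end{equation}
In particular, all components are simply connected. We call $\psi_H(0)$ the center of~$H$.

Next we note that $T$ is holomorphic near $(p,z)$ whenever $z$ lies in a basin for~$T_p$. Indeed, as at the end of the previous proof, we can choose a small circle around $z$ such that $T$ is holomorphic along the orbits of its points. This circle lies in a basin for all $p'$ near~$p$. Since the components are simply connected, $T_{p'}$ has no poles inside it, and Cauchy's formula gives the claim.

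It follows that the center of $H$ continues holomorphically to nearby parameters, as a solution of $T_p^j(z)=r_i(p)$ of multiplicity~$m$. For if this solution split, then $T_p^j$ would have a critical value close to $r_i(p)$ but different from it, contrary to~(P). By~\eqref{hole}, the Taylor coefficients of $\psi_H$ also continue holomorphically.

\emph{The areas.} Put $M_p(z)=\psi_1'(0)/(z-r_1(p))$ and write
$$M_p(\psi_1(w))=\frac1w+\sum_{k=0}^\infty b_k(p)w^k,\qquad
M_p(\psi_H(w))=\sum_{k=0}^\infty c_{H,k}w^k$$
for $H\neq U_1$. By the area theorem~\cite{Pom}, the image under $M_p$ of the complement of the basins has area $\pi g(p)$, where
\begin{equation}\label{area}
g(p)=1-\sum_{k=1}^\infty k|b_k(p)|^2-\sum_{H\neq U_1}\sum_{k=1}^\infty k|c_{H,k}|^2\geq0 .
\end{equation}
Fix $j,l\geq1$ and $\delta>0$. Put $a(H)=\sum_{k=1}^l k|c_{H,k}|^2$ and
$$s(p)=\sum_H\max\{a(H)-\delta,\,0\},$$
where the sum is over the components $H\neq U_1$ which $T_p^j$ maps into some~$U_i$. By~\eqref{area}, at most $1/\delta$ components satisfy $a(H)\geq\delta$. We claim that $s$ is plurisubharmonic.

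It suffices to show that, near any parameter $p$, only the continuations of the finitely many components with $a(H)\geq\delta$ at $p$ contribute to~$s$. So let $p_n\to p$, and let $H_n$ be a component which contributes to $s(p_n)$. By Koebe's theorem the univalent functions $M_{p_n}\circ\psi_{H_n}$ are bounded by~$4$, and since $a(H_n)>\delta$ their limit functions are not constant. Passing to a subsequence, we may assume that $\psi_{H_n}$ tends to a univalent function $\chi$. It omits $\infty$ by Hurwitz's theorem, and $\chi(0)\neq r_1(p)$.

For each $\mu\leq j$ the functions $T_{p_n}^\mu\circ\psi_{H_n}$ form a normal family, since each of them omits a fixed disk around $r_1(p)$ or around $r_2(p)$. As a map into the sphere, $T$ is continuous at $(p,z)$ for all $z$ outside a discrete set. Induction on $\mu$ now shows that $T_{p_n}^\mu\circ\psi_{H_n}$ tends to $T_p^\mu\circ\chi$, and that this limit is nonconstant and, again by Hurwitz's theorem, has no poles. Hence $T_p^j(\chi(0))$ is a root, so that $\chi(0)$ is the center of a component $H\neq U_1$ at~$p$. For large $n$ the component $H_n$ is the continuation of $H$, and thus $a(H)\geq\delta$. This proves the claim.

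\emph{Conclusion.} Suppose that $g(p_0)=0$. The function
$$g^*(p)=1-\sum_{k=1}^l k|b_k(p)|^2-s(p)$$
is nonnegative, and $g^*(p_0)\to g(p_0)=0$ as $j,l\to\infty$ and $\delta\to0$. For $1\leq k\leq l$ the function $g^*+k|b_k|^2$ is plurisuperharmonic. So the mean value of $k|b_k|^2$ over a fixed small sphere around $p_0$ is at most $g^*(p_0)+k|b_k(p_0)|^2$. In the limit we find that the mean value of $|b_k|^2$ is at most $|b_k(p_0)|^2$. Since $b_k$ is holomorphic, it is constant near $p_0$, for every $k\geq1$.

The same is true if $\Lambda$ is the set of all polynomials with simple roots. For then, by~\eqref{area}, each $b_k$ with $k\geq1$ is a bounded holomorphic function of $(r_1,\dots,r_d)$ on the complement of finitely many hyperplanes in~$\C^d$.

In either case the B\"ottcher maps $\psi_1$ for $p$ and for $p_0$ differ by a M\"obius transformation $A_p$, which tends to the identity as $p\to p_0$. Hence $T_p=A_p\circ T_{p_0}\circ A_p^{-1}$ near $r_1(p)$. By the identity theorem this holds wherever both sides are defined. Since the fixed points of $T_{p_0}$ are isolated, it follows that $r_i(p)=A_p(r_i(p_0))$ for all $i$ and all $p$ near~$p_0$. So the cross-ratio of four of the roots is constant on an open subset of $\C^d$, which is absurd.
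\end{proof}

\section{Remarks}

\subsection*{1.}
The corollary cannot be obtained by applying Newton's method to $pe^{u}$, where $u$ is holomorphic in $\P\times\C$, if $d\geq3$. To see this, take a polynomial $p$ of degree $d$ for which $N_p$ has an attracting cycle of period two~\cite{Sma}, and put $p_t(z)=t^dp(z/t)$. After conjugation by $z\mapsto tz$, the Newton map of $p_te^{u(p_t,\cdot)}$ becomes
$$z-\frac{p(z)}{p'(z)+t\,p(z)\,u_z(p_t,tz)} .$$
This tends to $N_p$ as $t\to0$, so the cycle persists for small~$t$.

\subsection*{2.}
The roots enter the construction only through symmetric functions. In fact, each $\varphi_k$ is rational in $z$ and in the coefficients of~$p$. So $T$ is a limit of rational algorithms $R_k$, each of which has $\infty$ as its only unwanted attractor. By McMullen's theorem such an attractor cannot be removed at a finite stage if $d\geq4$. In the limit its basin is replaced by a nowhere dense set, which has positive area by Theorem~\ref{th2}. Theorem~\ref{th1} is an existence result, and we make no claim about the efficiency of~$T$.

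\subsection*{3.}
By Theorem~\ref{th2}, an algorithm for $d\geq4$ which converges almost everywhere, or which is generally convergent for all polynomials with simple roots, cannot have property (P) throughout. We do not know whether such algorithms exist. Nor do we know whether the maps $T_p$ in the corollary can be chosen to be entire.

\end{document}
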